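\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\mfl}{\mathfrak{l}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\Mr}{M_{reg}}
\newcommand{\depth}{\operatorname{depth}}

\begin{document}

\title[Acyclic open faces and the Cohen-Macaulay property]{A short proof that torus
actions with acyclic open faces are Cohen-Macaulay}
\author{Claude}
\date{Autonomous unpublished manuscript}

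\begin{abstract}
We give a short proof of the theorem of Goertsches and T\"oben that a torus action on
an orientable compact manifold is Cohen-Macaulay if the open faces of its orbit space
are acyclic, and of the accompanying formula for the dimension of the manifold. After
dividing by a maximal locally free subtorus, a degree count in the Leray filtration of
the orbit map shows that odd classes of complementary degrees have product zero. By
Poincar\'e duality, the odd cohomology of the quotient vanishes. Nothing is assumed
about fixed points or about the connectedness of isotropy groups. The argument also
gives the corresponding integral result of Masuda and Panov for torus manifolds.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

An action of a torus $T$ on a compact manifold $M$ is called Cohen-Macaulay if the
equivariant cohomology $H^*_T(M)$ is a Cohen-Macaulay module over $S(\mft^*)$.
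Goertsches and T\"oben \cite{GT} proposed this notion as the counterpart of equivariant
formality for actions that need not have fixed points. Their main result is a
sufficient condition in terms of the open faces of $M/T$, i.e., the strata of the orbit
space defined by the isotropy algebras. With $b$ the minimal dimension of an orbit, it
is the following \cite[Corollary 10.7, Theorem 10.24]{GT}, which we reprove in
Section \ref{sec:acyclic} (Proposition \ref{prop:dim}, Theorem \ref{thm:main}):

\begin{thm*}
Let $T$ act on an orientable compact connected manifold $M$, and assume that all open
faces of $M/T$ are acyclic. Then the action is Cohen-Macaulay. If it is effective, then
$\dim M=2\dim T-b$.
\end{thm*}

The proof in \cite{GT} is modelled on the work of Masuda and Panov \cite{MP} on torus
manifolds, see also \cite[Section 7.4]{BP}. It embeds $H^*_T(M)$ into the equivariant
cohomology of the lowest dimensional orbits, shows that it is generated by Thom
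classes, and identifies it with a face ring. Then $M$ is blown up until the face ring
is known to be Cohen-Macaulay, and this property is carried back through the blow-ups.

Other methods have since been developed under additional hypotheses. For connected
isotropy groups, Franz \cite{Franz} gave a criterion on the orbit space that decides,
among other things, whether $H^*_T(M)$ is free. It rests on a decomposition of the
Atiyah-Bredon complex, on equivariant Poincar\'e duality, and on the description of the
cohomology of that complex by Ext modules \cite{AFP}. Closest to the present paper is
the work of Ayzenberg \cite{Ay1,Ay2} on the spectral sequence of the orbit filtration
of a locally standard action; see also Yoshida \cite{Yoshida} for the Leray spectral
sequence in this context. Ayzenberg observes that the terms on one side of the diagonal
vanish for dimension reasons. The substantial part is the other side, which he
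determines by means of a duality between certain sheaves and cosheaves on the face
poset.

Our point is that, for the theorem above, {\it the other side need not be computed.}
Let $X=M/K$, where $K$ is a $b$-dimensional subtorus acting locally freely. It will
turn out that $X$ has dimension $2d$, where $d=\dim M/T$. The easy vanishing says that
a class of degree $k$ on $X$ has Leray filtration at least $k/2$ with respect to
$X\to M/T$. For odd $k$ this bound can be rounded up. The product of two odd classes of
complementary degrees therefore has filtration at least $d+1$, and so it is zero.
Poincar\'e duality gives (Theorem \ref{thm:odd})

\begin{thm*}
Under the same assumptions, $H^{odd}(M/K)=0$.
\end{thm*}

The Cohen-Macaulay property follows at once. No differential has to be identified, and
we use no face rings, blow-ups, localization theorem or Atiyah-Bredon sequence. Nor do
we need to know that the closed faces are acyclic. The only inputs are classical, and
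are recalled in Section \ref{sec:prelim}.

Some of the ideas are borrowed. The passage to $M/K$ is taken from
\cite[Remark 6.3]{GT}, where it is credited to Franz, Puppe and the referee. That the
second cohomology of the regular face restricts the isotropy representations is the
idea of \cite[Lemmata 10.3 and 10.5]{GT}; our Lemma \ref{lem:codim} is a variant that
treats all points at once, and its linear algebra is like that in
\cite[Section 4]{Franz}. Combining a one-sided vanishing with a duality is a familiar
pattern in toric and tropical geometry, see e.g.~\cite{AP}. What we add is that, thanks
to the multiplicativity of the Leray filtration, the ordinary Poincar\'e duality of $X$
is enough for this purpose.

\section{Preliminaries}\label{sec:prelim}

Let $T$ be a compact torus of dimension $r$ acting smoothly on a compact manifold $M$
without boundary. We always take $M$ to be connected, as is tacitly done in
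\cite[Section 10]{GT}. Cohomology has real coefficients, except in Remark
\ref{rem:integral}, and an index $c$ indicates compact supports. The equivariant
cohomology $H^*_T(M)=H^*(M\times_TET)$ is a finitely generated graded module over
$H^*(BT)=S(\mft^*)$. Every nonzero such module $A$ satisfies $\depth A\leq\dim A$,
where $\dim A$ is the Krull dimension, and $A$ is {\it Cohen-Macaulay} if equality
holds \cite{BH}.

We write $\mft_p$ for the isotropy algebra of $p\in M$, and $M^p$ for the component
through $p$ of the set of points fixed by $\mft_p$. Put
$\Mr^p=\{q\in M^p\mid \mft_q=\mft_p\}$. The following facts are standard consequences
of the slice theorem \cite{BredonGroups}. There are finitely many isotropy algebras and
finitely many $M^p$. Each $M^p$ is a closed invariant submanifold containing $\Mr^p$ as
an open subset. Its normal bundle admits a complex structure, so $M^p$ is orientable if
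$M$ is. The orbits of dimension at most $i$ form a closed set, and those of dimension
exactly $i$ form a topological disjoint union of sets $\Mr^p$. The orbits of maximal
dimension, called {\it regular}, form a dense open set $\Mr$, and for $p\in\Mr$ we have
$M^p=M$ and $\Mr^p=\Mr$. An effective action is locally free on $\Mr$.

\begin{dfn}[{\cite[Definition 9.4]{GT}}]
The sets $F_p=\Mr^p/T$ are the {\it open faces} of $M/T$. The orbit space is
{\it open-face-acyclic} if $H^*(F_p)=\RR$ for all $p\in M$.
\end{dfn}

If a torus $G$ acts locally freely on a manifold $N$, then $H^*_G(N)=H^*(N/G)$, see
\cite[Section C.2]{GGK}. If moreover $N$ is orientable, then $N/G$ is an orientable
orbifold of dimension $n=\dim N-\dim G$. It satisfies Poincar\'e duality: cup product
followed by integration is a nondegenerate pairing
$H^k(N/G)\times H^{n-k}_c(N/G)\to\RR$, see \cite{Satake} and
\cite[Chapter V]{BredonSheaf}. For orientable $M$ this applies to $N=\Mr^p$, with $G$
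the quotient of $T$ by the identity component of the isotropy group of $p$. Thus an
acyclic open face $F$ satisfies
\begin{equation}\label{eq:cell}
H^i_c(F)=0\quad\text{for } i\neq\dim F.
\end{equation}

Finally, let $\pi:X\to Q$ be a continuous map of compact Hausdorff spaces. We use sheaf
cohomology, which for orbifolds agrees with singular cohomology. Let $\cH^j$ be the
sheaf on $Q$ associated with $U\mapsto H^j(\pi^{-1}(U))$; its stalk at $y$ is
$H^j(\pi^{-1}(y))$. From the Leray spectral sequence we need only the following.

\begin{thm}[Leray \cite{Leray}; see {\cite[Section IV.6]{BredonSheaf}}]\label{thm:leray}
There are filtrations
$H^k(X)=\cF^0H^k\supset\cF^1H^k\supset\ldots\supset\cF^{k+1}H^k=0$ such that
\begin{enumerate}
\item $\cF^iH^k/\cF^{i+1}H^k$ is a subquotient of $H^i(Q;\cH^{k-i})$,
\item $\cF^iH^k\cdot\cF^{i'}H^{k'}\subset\cF^{i+i'}H^{k+k'}$.
\end{enumerate}
\end{thm}

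No local triviality of $\pi$ is required here. Indeed, if $\mathcal A^*$ and
$\mathcal B^*$ are the Alexander-Spanier resolutions of the constant sheaves on $X$ and
$Q$, the ring $H^*(X)$ is the cohomology of the differential algebra
$\bigoplus_{i,j}\Gamma(Q;\mathcal B^i\otimes\pi_*\mathcal A^j)$. The filtration is the
one by the degree $i$, which is additive under products.

\section{Two general lemmata}

The first lemma will give the dimension formula, and the second the Cohen-Macaulay
property.

\begin{lem}\label{lem:codim}
If $T$ acts effectively and $H^2(\Mr/T)=0$, then $M^p$ has codimension $2\dim\mft_p$
for every $p\in M$.
\end{lem}

\begin{proof}
Fix an invariant metric. Let $G$ be the identity component of the isotropy group of
$p$, and $k=\dim G$. The normal space of $M^p$ at $p$ is a $G$-module $\CC^m$ with
nonzero weights $\alpha_1,\ldots,\alpha_m\in\mft_p^*$. The weights span $\mft_p^*$,
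because the action is effective and an isometry of $M$ fixing $p$ is determined by its
differential there. We have to show that $m=k$.

Suppose that $m>k$. Number the weights so that $\alpha_1,\ldots,\alpha_k$ is a basis
and $\alpha_1$ occurs in the expansion of $\alpha_{k+1}$. Then
$\alpha_2,\ldots,\alpha_{k+1}$ is a basis as well. The circle $C\subset G$ with Lie
algebra $\mathfrak c=\bigcap_{i=2}^k\ker\alpha_i$ (so $C=G$ if $k=1$) preserves the
three-sphere
\[
\Sigma=\{z\in\CC^m\mid |z_1|^2+|z_{k+1}|^2=\varepsilon^2,\
z_i=\varepsilon\text{ for }2\leq i\leq k,\ z_i=0\text{ for }i>k+1\}.
\]
At each point of $\Sigma$, the weights of the nonzero coordinates span $\mft_p^*$. By
the slice theorem, for small $\varepsilon>0$ the exponential map therefore restricts to
a $C$-equivariant map $\Sigma\to\Mr$. We obtain a commutative square
\[
\begin{array}{ccc}
\mft^*=H^2(BT)&\longrightarrow&H^2_T(\Mr)\\
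\downarrow&&\downarrow\\
\mathfrak c^*=H^2(BC)&\longrightarrow&H^2_C(\Sigma).
\end{array}
\]
The left map is surjective, and the bottom map is an isomorphism since $\Sigma$ is
$2$-connected. Their composition is thus nonzero, which contradicts
$H^2_T(\Mr)=H^2(\Mr/T)=0$.
\end{proof}

\begin{lem}\label{lem:parity}
Let $X$ be a compact orientable orbifold of dimension $2d$, and $\pi:X\to Q$ a
continuous map to a compact Hausdorff space. If $H^i(Q;\cH^j)=0$ unless
$j\leq i\leq d$, then $H^{odd}(X)=0$.
\end{lem}

\begin{proof}
By part (1) of Theorem \ref{thm:leray}, $\cF^iH^k/\cF^{i+1}H^k$ vanishes unless
$k/2\leq i\leq d$. Hence $H^k(X)=\cF^{\lceil k/2\rceil}H^k$ and $\cF^{d+1}H^k=0$ for
all $k$. For odd $k$ between $0$ and $2d$, part (2) gives
\[
H^k(X)\cdot H^{2d-k}(X)=\cF^{\frac{k+1}2}H^k\cdot\cF^{\frac{2d-k+1}2}H^{2d-k}
\subset\cF^{d+1}H^{2d}=0.
\]
By Poincar\'e duality, $H^k(X)=0$.
\end{proof}

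\section{Actions with acyclic open faces}\label{sec:acyclic}

In Subsections \ref{sec:dim} to \ref{sec:CM} we assume that $M$ is orientable and that
$Q=M/T$ is open-face-acyclic. The action need not be effective. We write $b$ for the
minimal dimension of an orbit, and $d=\dim \Mr/T$.

\subsection{The dimensions of the faces}\label{sec:dim}

\begin{prop}\label{prop:dim}
We have $\dim F_p=\dim (T\cdot p)-b\leq d$ for all $p\in M$, and $\dim M=2d+b$. If the
action is effective, then $\dim M=2\dim T-b$.
\end{prop}

\begin{proof}
Dividing $T$ by the kernel of the action changes neither the orbits nor the faces, so
we may assume that the action is effective. By Lemma \ref{lem:codim},
\[
\dim F_p=\dim M-2\dim\mft_p-\dim (T\cdot p)=\dim M-2r+\dim (T\cdot p).
\]
If $\dim (T\cdot p)=b$, then no isotropy algebra properly contains $\mft_p$. Thus
$\Mr^p=M^p$, the face $F_p$ is compact, and $H^0_c(F_p)\neq0$. By \eqref{eq:cell} we
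get $\dim F_p=0$, i.e., $\dim M=2r-b$. The displayed formula now reads
$\dim F_p=\dim (T\cdot p)-b$ for all $p$. For regular $p$ it gives $d=r-b$, and the
remaining claims follow.
\end{proof}

\subsection{Vanishing of the odd cohomology}\label{sec:odd}

The finitely many isotropy algebras have dimension at most $r-b$, so the
$b$-dimensional subspaces of $\mft$ that meet all of them trivially form a nonempty
open subset of the Grassmannian. As rational subspaces are dense, there is a
$b$-dimensional subtorus $K\subset T$ acting locally freely on $M$. Fix any such $K$,
and put
\[
X=M/K,\qquad L=T/K,\qquad \pi:X\to X/L=Q.
\]
By Proposition \ref{prop:dim}, $X$ is a compact orientable orbifold of dimension $2d$.
All points $x\in X$ over an open face $F_p$ have the same isotropy algebra
$\mfl_x=(\mft_p\oplus\mfk)/\mfk$, and
\begin{equation}\label{eq:fibre}
\dim\mfl/\mfl_x=\dim (T\cdot p)-b=\dim F_p.
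\end{equation}

\begin{lem}\label{lem:constant}
The restriction of $\cH^j$ to an open face $F$ is a constant sheaf, and it is zero for
$j>\dim F$.
\end{lem}

\begin{proof}
Let $U\subset Q$ be open and $\omega\in H^j(\pi^{-1}(U))$. The pull-back of $\omega$ by
the orbit map $L\to\pi^{-1}(U)$ of a point $x$ depends only on the path component of
$x$ in $\pi^{-1}(U)$. These components are open and $L$-invariant, so $\omega$
determines a locally constant function $U\to H^j(L)$. This defines a morphism from
$\cH^j$ to the constant sheaf with stalk $H^j(L)=\Lambda^j\mfl^*$. On the stalk at
$\pi(x)$ it is the map $H^j(L\cdot x)\to H^j(L)$, which is injective with image
$\Lambda^j(\mfl/\mfl_x)^*$. This subspace is the same at all points of $F$, so the
morphism identifies $\cH^j|_F$ with a constant subsheaf. By \eqref{eq:fibre}, it is
zero for $j>\dim F$.
\end{proof}

\begin{thm}\label{thm:odd}
We have $H^{odd}(M/K)=0$.
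\end{thm}

\begin{proof}
By Lemma \ref{lem:constant} and \eqref{eq:cell}, every open face $F$ satisfies
\[
H^i_c(F;\cH^j)=0\quad\text{unless}\quad j\leq\dim F=i.
\]
Fix $i$ and $j$ such that $j>i$ or $i>d$; then these groups vanish for all $F$. Let
$Q_s$ be the union of the open faces of dimension at most $s$. By Proposition
\ref{prop:dim} it consists of the $T$-orbits of dimension at most $s+b$. Hence $Q_s$ is
closed, and $Q_s\setminus Q_{s-1}$ is the topological disjoint union of the
$s$-dimensional open faces. Starting from $Q_{-1}=\emptyset$ and ending with $Q_d=Q$,
the exact sequences
\[
\bigoplus_{\dim F=s}H^i_c(F;\cH^j)\to H^i(Q_s;\cH^j)\to H^i(Q_{s-1};\cH^j)
\]
show that $H^i(Q;\cH^j)=0$. Thus Lemma \ref{lem:parity} applies.
\end{proof}

\subsection{The action is Cohen-Macaulay}\label{sec:CM}

\begin{thm}\label{thm:main}
If $M$ is orientable and $M/T$ is open-face-acyclic, then $H^*_T(M)$ is a
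Cohen-Macaulay $S(\mft^*)$-module of Krull dimension $r-b$.
\end{thm}

\begin{proof}
Using $ET\times EL$ as a contractible free $T$-space, we may regard the Borel
construction of $M$ as the total space of the fibre bundle
\[
(M\times ET)/K\to (M\times ET\times EL)/T\to BL.
\]
The cohomology of the fibre is $H^*_K(M)=H^*(X)$. It is finite-dimensional and, by
Theorem \ref{thm:odd}, concentrated in even degrees. So the Serre spectral sequence
collapses, and $A=H^*_T(M)$ is a nonzero free module of finite rank over the subring
$H^*(BL)=S(\mfl^*)$ of $S(\mft^*)$. A basis $u_1,\ldots,u_{r-b}$ of $\mfl^*$ is
therefore an $A$-regular sequence for which $A/(u_1,\ldots,u_{r-b})A$ is a
finite-dimensional vector space. It follows that
$\dim A\leq r-b\leq\depth A\leq\dim A$.
\end{proof}

\subsection{The case of torus manifolds}

\begin{cor}
Let $T$ act effectively on an orientable compact connected manifold $M$ of dimension
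$2\dim T$. If $M/T$ is open-face-acyclic, then $H^{odd}(M)=0$ and the action is
equivariantly formal.
\end{cor}

\begin{proof}
Proposition \ref{prop:dim} gives $b=0$. Hence $X=M$ and $L=T$ in Theorem \ref{thm:odd}
and in the proof of Theorem \ref{thm:main}.
\end{proof}

Conversely, an equivariantly formal action of this kind has open-face-acyclic orbit
space by a result of Bredon \cite[Corollary 3]{BredonFree}. Quoting this, as \cite{GT}
does, one recovers the equivalence in \cite[Theorem 10.25]{GT}.

\begin{rem}\label{rem:integral}
Masuda and Panov \cite[Section 9]{MP} proved, using blow-ups, that a locally standard
torus manifold whose closed faces are acyclic over $\ZZ$ satisfies $H^{odd}(M;\ZZ)=0$.
This too follows from Subsection \ref{sec:odd}. Here $X=M$ is an orientable manifold.
Each open face is a manifold of the same dimension as the orbits over it, and is
homotopy equivalent to its closure; so it is $\ZZ$-acyclic, and in particular
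orientable. The isotropy groups $T_p$ are subtori and are constant along open faces.
Since $T\to T/T_p$ splits, $H^*(T/T_p)\to H^*(T)$ is injective for any coefficients.
Consequently \eqref{eq:cell}, Lemmata \ref{lem:parity} and \ref{lem:constant}, and
Theorem \ref{thm:odd} hold over every field, with the same proofs. For each prime
$\ell$, the group $H^{odd}(M;\ZZ)\otimes\ZZ/\ell$ embeds into $H^{odd}(M;\ZZ/\ell)=0$.
As $H^{odd}(M;\ZZ)$ is finitely generated, it vanishes.
\end{rem}

\end{document}
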